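\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\kb}[2]{|#1\rangle\langle #2|}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\Sym}{\mathrm{Sym}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\begin{document}
\title{Splitting Quantum Parameters Is No Better Than Measuring Them}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a machine which separates the amplitudes and the phases of an unknown state into uncorrelated registers allows no better recovery of the state than a measurement does. This holds in every dimension, for any numbers of input and output copies and for arbitrary mixed encodings, with an error term that is uniform in the numbers of copies. The bound is attained for one input copy and asymptotically for many. We also obtain the exact optimum for coherent states, and prove that a reversible machine makes a fixed error, however many copies it receives and even if its outputs are entangled.
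\end{abstract}
PACS Numbers: 03.67.-a, 03.65.Ta

\section{Introduction}
Several routine operations on classical data have no quantum counterpart. An unknown state cannot be cloned [1], one of two copies cannot be deleted [2], and one of its parameters cannot be erased while the state is kept pure [3]. For such a prohibition one wants to know how well the task can be approximated, and whether a large supply of copies removes the obstacle. We study these questions for the splitting of quantum information.

\medskip\noindent{\bf No-splitting theorem:}
Zhou, Zeng and You [4] proved that no two-qubit unitary sends the Bloch angles $\theta$ and $\phi$ of a qubit to separate outputs, even entangled ones. They expected the same in higher dimensions. For pure product outputs the statement follows from [3] in any dimension. Chakrabarty, Adhikari, Prashant and Choudhury [5] argued for the qubit product case from unitarity, from the monotonicity of entanglement and from no-signalling. These results concern perfect machines. Related work treats hiding and masking [6,7], including approximate masking of one copy [8], and machines whose outputs are exactly uncorrelated [9,10].

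Perfect splitting fails for a simple reason. At a pole of the Bloch sphere all values of $\phi$ describe one state, so a register that depends only on $\phi$ is constant. This says little about a machine that receives many copies and may fail on a few inputs. Such a machine can estimate both angles and write them down separately. The question is whether a coherent machine, with quantum registers, can do better.

\medskip\noindent{\bf Splitting machines:}
Fix $d\ge2$. Write a pure state as $\psi=\sum_{j=1}^d\sqrt{p_j}\,e^{i\phi_j}\ket j$ with $\phi_d=0$, ignoring the null set where some $p_j$ vanishes. The symmetric subspace $\Sym^N$ of $N$ qudits has dimension $d_N=\binom{N+d-1}{d-1}$. We write $\E$ for the Haar average and $\|\cdot\|$ for the trace norm.

A machine is a channel $\Lambda$ from $\Sym^N$ to $A\otimes B$, where $A$ and $B$ are any separable Hilbert spaces. Its output on $\psi^{\otimes N}$ is $\omega(\psi)$. Subscripts $A$ and $B$ denote marginals. Let $U(\xi)$ be the ball of radius $N^{-1/2}$ about the state $\xi$ in the metric $(1-|\langle\xi|\psi\rangle|^2)^{1/2}$. We call $\Lambda$ an \emph{$\varepsilon$-splitter} if there are jointly measurable families of states $\rho_\xi(p)$ and $\sigma_\xi(\phi)$ such that
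\begin{equation}\label{def}
\E_\xi\,\E_{\psi\in U(\xi)}\,\Delta_\xi(\psi)\le\varepsilon,\qquad
\Delta_\xi(\psi)=\|\omega(\psi)-\rho_\xi(p)\otimes\sigma_\xi(\phi)\|.
\end{equation}
We call it a \emph{weak $\varepsilon$-splitter} if this holds with
\[
\Delta_\xi(\psi)=\|\omega_A(\psi)-\rho_\xi(p)\|+\|\omega_B(\psi)-\sigma_\xi(\phi)\|.
\]
A machine whose average error is at most $\varepsilon$ for one fixed pair of encodings $\rho(p),\sigma(\phi)$ satisfies (\ref{def}). Our definition is more generous, since the encodings used for comparison may change from ball to ball. The machine itself is never told $\xi$.

A \emph{recombiner} is a completely positive, trace non-increasing map $R$ from $A\otimes B$ to $M$ qudits. Its success probability and its fidelity are
\[
P=\E\tr R(\omega(\psi))>0,\qquad F=P^{-1}\,\E\bra{\psi^{\otimes M}}R(\omega(\psi))\ket{\psi^{\otimes M}}.
\]

\medskip\noindent{\bf Results:}
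The first theorem extends those of [4,5] to every $d$ and $N$ and makes them stable.

\begin{theorem}
For each $d$ there is $c_d>0$ such that, for every $N$, no isometry is a weak $c_d$-splitter.
\end{theorem}

If an environment may be discarded, weak splitting costs nothing. One can encrypt the input with a quantum one-time pad [11] and put the ciphertext in $A$ and the key in $B$. For general machines one must therefore ask for uncorrelated outputs, as in (\ref{def}). Our main result gives the price.

\begin{theorem}
(a) For each $d$ and $0<\kappa<1/2$ there is a constant $C$ such that, for all $N,M\ge1$, every $\varepsilon$-splitter and every recombiner satisfy
\begin{equation}\label{main}
F\le\frac{d_N}{d_{N+M}}+\frac{C\varepsilon^\kappa}{P}.
\end{equation}
(b) There are $\varepsilon_N\to0$, with $\varepsilon_1=0$, such that for every $M$ the value $d_N/d_{N+M}$ is approached arbitrarily closely by $\varepsilon_N$-splitters with deterministic recombiners.
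\end{theorem}

The number $d_N/d_{N+M}$ is the known optimum for measuring the input and preparing a guess [12,13]. For qubits and $M=N$ it equals $(N+1)/(2N+1)$. Thus accurate splitting reduces the fidelity from $1$ to about $1/2$, however many copies are supplied. For an oscillator, perfect splitting is not degenerate and the answer is exact.

\begin{theorem}
Let a channel send each coherent state $\ket\alpha$ to $\rho(\mathrm{Re}\,\alpha)\otimes\sigma(\mathrm{Im}\,\alpha)$, and draw $\alpha$ with density $(\lambda/\pi)e^{-\lambda|\alpha|^2}$, $\lambda>0$. The supremum of the fidelity of recovering $\ket\alpha$, over all such channels and all recombiners, is $(1+\lambda)/(2+\lambda)$.
\end{theorem}

This too is the measure-and-prepare value [14]. Partial transposition is a known route to such benchmarks [15], but splitters are not assumed to have any such property. We prove that they nearly have a positive partial transpose on certain two-dimensional input subspaces, and that this much already enforces the benchmark.

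\section{Proof of the no-splitting theorems}
Constants $C$ depend only on $d$ and on the exponents named. We may assume $\varepsilon\le1$. Standard facts about fidelity and the symmetric subspace can be found in [16].

\medskip\noindent{\bf Two curves of inputs:}
Fix $j$ and put $q=p_j(1-p_j)$. Let $\psi_z$ be obtained from $\psi$ by multiplying its $j$th coefficient by $e^{z/\sqrt N}$ and normalizing. Real $z$ leaves $\phi$ fixed, and imaginary $z$ leaves $p$ fixed. Let $\hat n_j$ count the qudits in the state $\ket j$, and set
\[
L=\frac{\hat n_j-Np_j}{\sqrt N},\qquad \Psi_0=\psi^{\otimes N},\qquad \Pi=\kb{\Psi_0}{\Psi_0}.
\]
Then $e^{zL}\Psi_0\propto\psi_z^{\otimes N}$. Define the entire functions
\[
X(z)=\Lambda(e^{zL}\Pi e^{zL}),\qquad Y(z)=\Lambda(e^{izL}\Pi e^{-izL}),\qquad g(z)=\tr X(z).
\]
Hoeffding's lemma gives $\bra{\Psi_0}e^{tL}\ket{\Psi_0}\le e^{t^2/8}$ for real $t$. Hence, for all $N$ and $\psi$,
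\begin{equation}\label{growth}
\|X(z)\|,\ \|Y(z)\|,\ |g(z)|\le e^{|z|^2/2}.
\end{equation}
For real $t$ we have $X(t)=g(t)\,\omega(\psi_t)$ and $Y(t)=\omega(\psi_{it})$.

Let $z$ be real or imaginary with $|z|\le1$. Both curves have speed at most $1/(2\sqrt N)$. So the ball $U'$ of radius $1/(2\sqrt N)$ about $\psi$ lies in $U(\psi)\cap U(\psi_z)$. A ball of radius $r\le1$ has measure $r^{2(d-1)}$, so $U'$ fills a fraction $4^{1-d}$ of each of these two balls. The map $\psi\mapsto\psi_z$ is a bijection whose Jacobian lies in $[e^{-2d},e^{2d}]$. Indeed, the projective map induced by a matrix $S$ has Jacobian $|\det S|^2/\langle S\psi|S\psi\rangle^d$. By Fubini's theorem, (\ref{def}) therefore gives
\begin{equation}\label{avg}
\E_\psi\,\E_{\xi\in U'}\big[\Delta_\xi(\psi)+\Delta_\xi(\psi_z)\big]\le C\varepsilon
\end{equation}
for both kinds of splitter. We pass from such estimates to derivatives by the following fact, proved in Appendix A.

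\begin{lemma}
Let $D$ be a random entire function with trace-class values. Suppose that $\|D(z)\|\le15$ for $|z|\le2$ and that $\E\|D(t)\|\le\delta$ for each $t\in[0,1]$. Then for $0<b<1$ and $l=0,1,2$ we have $\E\|D^{(l)}(0)\|\le C_b\,\delta^b$.
\end{lemma}

\noindent{\bf I. From unitarity (Theorem 1):}
Let $\Lambda(Z)=VZV^\dagger$ be a weak $\varepsilon$-splitter, with $V$ an isometry. The states $\psi_t$ and $\psi$ have the same phases, while $\psi_{it}$ and $\psi$ have the same amplitudes. So (\ref{avg}) gives, for real $|t|\le1$,
\begin{equation}\label{weak}
\E\|\omega_B(\psi_t)-\omega_B(\psi)\|\le C\varepsilon,\qquad
\E\|\omega_A(\psi_{it})-\omega_A(\psi)\|\le C\varepsilon.
\end{equation}
By (\ref{growth}) and (\ref{weak}), Lemma 1 applies to $D(z)=X_B(z)-g(z)\omega_B(\psi)$. Taylor's formula with Cauchy's estimates then gives, for $0<y\le1$,
\[
\E\|D(iy)\|\le C\sqrt\varepsilon+15y^3,\qquad |g(iy)|\le1-2qy^2+15y^3.
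\]
Here we used $g(0)=1$, $g'(0)=0$ and $g''(0)=4q$. Thus
\[
\E\|X_B(iy)\|\le1-2y^2\,\E q+30y^3+C\sqrt\varepsilon .
\]
On the other hand, $X(iy)=\kb{Ve^{iyL}\Psi_0}{Ve^{-iyL}\Psi_0}$. By Uhlmann's theorem, $\|X_B(iy)\|$ is the root fidelity of $\omega_A(\psi_{iy})$ and $\omega_A(\psi_{-iy})$. The Fuchs--van de Graaf inequality and (\ref{weak}) give $\E\|X_B(iy)\|\ge1-C\varepsilon$.

Now $\E q=(d-1)/(d(d+1))$. Taking $y=\E q/30$ yields $y^2\,\E q\le C\sqrt\varepsilon$, a lower bound on $\varepsilon$ that depends only on $d$. \hfill$\square$

\medskip\noindent{\bf II. Loss of entanglement under splitting:}
Let $\Psi_1=L\Psi_0/\sqrt q$, a unit vector orthogonal to $\Psi_0$. Suppose Alice and Bob share $(\ket0\Psi_0+\ket1\Psi_1)/\sqrt2$ and Bob applies $\Lambda$. They then hold $J/2$, where
\[
J=\sum_{u,v=0}^1\kb uv\otimes J_{uv}\ge0,\qquad J_{uv}=\Lambda(\kb{\Psi_u}{\Psi_v}).
\]
Let $J^\pt=\sum\kb uv\otimes J_{vu}$. For Hermitian $Z$, let $\nu(Z)$ be the trace of its negative part. Put $\nu_j=\nu(J^\pt)$, which is twice the negativity of the shared state. It equals $1$ before Bob acts.

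\begin{proposition}
For every $\varepsilon$-splitter, every $j$ and every $0<\kappa<1/2$, we have $\E\,\nu_j\le C\varepsilon^\kappa$.
\end{proposition}

Write $J_{10}=H+iK$ with $H,K$ Hermitian. Let $\rho,\sigma$ be the marginals of $J_{00}$. The maps
\[
\mathcal A(Z)=Z-Z_A\otimes\sigma,\qquad \mathcal B(Z)=Z-\rho\otimes Z_B
\]
commute and have norm at most $2$. Define
\begin{equation}\label{eta}
\eta=\|\mathcal AJ_{00}\|+\|\mathcal AH\|+\|\mathcal BK\|+\|\mathcal{AB}J_{11}\|.
\end{equation}

\begin{lemma}
If $J\ge0$ and $\tr J_{uv}=\delta_{uv}$, then $\nu(J^\pt)\le\min(1,100\sqrt\eta)$.
\end{lemma}

To see why, suppose that $\eta=0$ and that $\rho,\sigma$ are invertible matrices. Then $J_{00}^{-1/2}J_{10}J_{00}^{-1/2}$ has the form $H'\otimes I+iI\otimes K'$ with $H',K'$ Hermitian, so it is normal. Normality is the criterion of [17] for a strong positive partial transpose. That argument is unstable because it inverts $J_{00}$. Appendix B gives a proof without inverses, whose constant does not depend on the dimensions.

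\medskip\noindent\emph{Proof of Proposition 1.}
For real $|t|\le1$, comparison with $\rho_\xi\otimes\sigma_\xi$ gives
\[
\|\omega(\psi_t)-\omega_A(\psi_t)\otimes\omega_B(\psi)\|\le2\Delta_\xi(\psi_t)+\Delta_\xi(\psi).
\]
By (\ref{avg}), $\E\|\mathcal AX(t)\|\le C\varepsilon$. In the same way, $\E\|\mathcal BY(t)\|\le C\varepsilon$. Differentiating the definitions, we find $X(0)=J_{00}$ and
\begin{equation}\label{deriv}
X'(0)=2\sqrt q\,H,\qquad Y'(0)=-2\sqrt q\,K,\qquad X''(0)+Y''(0)=4qJ_{11}.
\end{equation}
Therefore
\begin{equation}\label{qeta}
q\eta\le\sum_{l=0}^2\big(\|\mathcal AX^{(l)}(0)\|+\|\mathcal BY^{(l)}(0)\|\big).
\end{equation}
Lemma 1 gives $\E(q\eta)\le C\varepsilon^b$ for each $b<1$. For $0<s<1/2$, Lemma 2 and H\"older's inequality give
\[
\E\,\nu_j\le100\,\E\,\eta^s\le100\,\big(\E(q\eta)\big)^s\big(\E\,q^{-s/(1-s)}\big)^{1-s}.
\]
The last factor is finite, since $p_j$ has a bounded density and $s/(1-s)<1$. Choose $b$ and $s$ with $bs=\kappa$. \hfill$\square$

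\medskip\noindent{\bf III. From entanglement to fidelity (Theorem 2):}
The next statement does not assume that $\Lambda$ splits anything.

\begin{proposition}
Let $\Lambda$ be any channel on $\Sym^N$, and put $\bar\nu=\frac1{d-1}\E\sum_j(1-p_j)\nu_j$. Every recombiner satisfies
\[
PF\le\frac{d_N}{d_{N+M}}\,P+(d-1)\int_0^\infty\frac{\min(1,\bar\nu/t)}{1+t}\,dt .
\]
\end{proposition}

\noindent\emph{Proof.}
We add the output copies one at a time. Let $\mathcal G_k$ be $R\circ\Lambda$, followed by projection onto $\Sym^M$ and by discarding all but $k$ qudits. Its outputs are supported on $\Sym^k$. Put
\[
\Phi_0=\psi^{\otimes k},\qquad f_k=\E\bra{\Phi_0}\mathcal G_k(\Pi)\ket{\Phi_0}.
\]
Then $1\ge P\ge f_0\ge f_1\ge\dots\ge f_M=PF$.

Fix $k\ge1$. For a unit vector $\chi\perp\psi$, let $W=\kb\chi\psi$, and let $W_n$ be the sum of its actions on $n$ qudits. Set $\Psi_1=W_N\Psi_0/\sqrt N$ and $\Phi_1=W_k\Phi_0/\sqrt k$. Consider
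\begin{gather*}
t_1=\bra{\Phi_0}\mathcal G_k(\kb{\Psi_1}{\Psi_1})\ket{\Phi_0},\qquad
t_2=\bra{\Phi_1}\mathcal G_k(\Pi)\ket{\Phi_1},\\
t_3=\bra{\Phi_1}\mathcal G_k(\kb{\Psi_1}{\Psi_0})\ket{\Phi_0}.
\end{gather*}
Let $\tau_1,\tau_2,\tau_3$ be their averages over uniformly random $\psi$ and $\chi\perp\psi$.

For $\chi=\chi_j:=(\kb jj-p_j)\psi/\sqrt{p_j(1-p_j)}$, the vector $\Psi_1$ is the one used in part II. Apply the recombiner, the projection and the partial trace to $J^\pt$. These maps cannot increase $\nu$. Taking the expectation value in the vector $\sqrt k\,\ket1\Phi_0-\sqrt N\,\ket0\Phi_1$ gives
\[
kt_1+Nt_2-2\sqrt{Nk}\,\mathrm{Re}\,t_3\ge-(N+k)\nu_j\qquad(\chi=\chi_j).
\]
The left side is a Hermitian form in $\chi$, and $\sum_j(1-p_j)\kb{\chi_j}{\chi_j}=I-\kb\psi\psi$. Summing with these weights and averaging, we obtain
\begin{equation}\label{ppt}
k\tau_1+N\tau_2-2\sqrt{Nk}\,\mathrm{Re}\,\tau_3\ge-(N+k)\bar\nu .
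\end{equation}

The averages $f_k,\tau_1,\tau_2,\tau_3$ are the corresponding matrix elements, at any fixed $\psi$ and $\chi$, of the $U(d)$-twirl $\bar{\mathcal G}$ of $\mathcal G_k$. Differentiating its covariance and extending complex-linearly gives $\bar{\mathcal G}([W_N,Z])=[W_k,\bar{\mathcal G}(Z)]$. We have
\[
[W_N,\Pi]=\sqrt N\,\kb{\Psi_1}{\Psi_0},\qquad
\big[W_N,\kb{\Psi_0}{\Psi_1}\big]=\sqrt N\,\big(\kb{\Psi_1}{\Psi_1}-\Pi\big).
\]
Take the matrix element $\bra{\Phi_1}\cdot\ket{\Phi_0}$ in the first case and $\bra{\Phi_0}\cdot\ket{\Phi_0}$ in the second. This yields
\[
\sqrt N\,\tau_3=\sqrt k\,(f_k-\tau_2),\qquad \sqrt N\,(f_k-\tau_1)=\sqrt k\,\overline{\tau_3}.
\]
Eliminating $\tau_1$ and $\tau_3$ from (\ref{ppt}) leaves
\[
\tau_2\ge\frac{kf_k-N\bar\nu}{N+k}.
\]
The projection of $\psi^{\otimes(k-1)}\otimes\chi$ onto $\Sym^k$ is $\Phi_1/\sqrt k$. Summing over an orthonormal basis of vectors $\chi$ shows that $(d-1)\tau_2=k(f_{k-1}-f_k)$. Since also $f_{k-1}\ge f_k$ and $f_k\le1$, we get
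\[
f_{k-1}-f_k\ge\frac{d-1}{N+k}\Big(f_k-\min(1,N\bar\nu/k)\Big).
\]
Now $d_{N+k}/d_{N+k-1}=1+(d-1)/(N+k)$, so
\[
f_k\le\frac{d_{N+k-1}}{d_{N+k}}\,f_{k-1}+(d-1)\frac{\min(1,N\bar\nu/k)}{N+k}.
\]
Iterate from $k=1$ to $M$. The error terms decrease with $k$, so their sum is at most the stated integral. \hfill$\square$

\medskip
For $0<b<1$ the integral is at most $\bar\nu^{\,b}\int_0^\infty t^{-b}(1+t)^{-1}dt=C\bar\nu^{\,b}$. Propositions 1 and 2 therefore prove Theorem 2(a). The machines required for part (b) are constructed in Appendix C.

\medskip\noindent{\bf IV. Coherent states (Theorem 3):}
Take $\Psi_0=\ket\alpha$ and $L=a+a^\dagger-2\,\mathrm{Re}\,\alpha$. Then $e^{zL}\Psi_0\propto\ket{\alpha+z}$, and $\Psi_1=L\Psi_0$ is a unit vector orthogonal to $\Psi_0$. Equations (\ref{deriv}) and (\ref{qeta}) hold with $q=1$. By hypothesis, $\mathcal AX$ and $\mathcal BY$ vanish on the real axis. Hence $\eta=0$, and Lemma 2 gives $J^\pt\ge0$.

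Let $\mathcal G=R\circ\Lambda$ and $h(\alpha)=e^{\alpha a^\dagger}\ket0$. The vectors $h(\alpha),h'(\alpha)$ span the same plane as $\Psi_0,\Psi_1$. So the block matrix $[\mathcal G(\kb{x_v}{x_u})]_{u,v}$ is positive for any $x_0,x_1$ in this plane. Define
\[
G(\alpha,\beta)=\bra{h(\beta)}\,\mathcal G\big(\kb{h(\alpha)}{h(\alpha)}\big)\,\ket{h(\beta)}.
\]
Along the complex line $\alpha=z+w$, $\beta=z-(1+\lambda)w$, we have
\[
\partial_w\partial_{\bar w}G=\sum_{u,v}\bra{y_u}\mathcal G(\kb{x_v}{x_u})\ket{y_v}\ge0,
\]
where $x_0=h(\alpha)$, $x_1=h'(\alpha)$, $y_0=-(1+\lambda)h'(\beta)$ and $y_1=h(\beta)$. Thus $G$ is subharmonic in $w$. Changing variables from $(\alpha,\beta)$ to $(z,w)$ and using the sub-mean-value inequality, we find
\begin{align*}
P&=\frac\lambda{\pi^2}\iint e^{-(1+\lambda)|\alpha|^2-|\beta|^2}G\,d^2\alpha\,d^2\beta\\
&=\frac{\lambda(2+\lambda)^2}{\pi^2}\iint e^{-(2+\lambda)|z|^2-(1+\lambda)(2+\lambda)|w|^2}G\,d^2z\,d^2w\\
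&\ge\frac{2+\lambda}{1+\lambda}\cdot\frac\lambda\pi\int e^{-(2+\lambda)|z|^2}G(z,z)\,d^2z=\frac{2+\lambda}{1+\lambda}\,PF.
\end{align*}
Conversely, a heterodyne outcome $\gamma$ has independent real and imaginary parts, centred at those of $\alpha$. Rounding the two parts separately and storing them in $A$ and $B$ is a perfect splitter. Preparing $\ket{\gamma/(1+\lambda)}$ from the rounded values gives a fidelity that tends to $(1+\lambda)/(2+\lambda)$ as the rounding is refined [14]. \hfill$\square$

\medskip\noindent{\bf V. The no-signalling condition:}
Simon, Bu\v zek and Gisin [18] showed that, given the usual quantum states, projective measurements and trace rule, no-signalling forces deterministic dynamics to be linear and completely positive. Under those assumptions, Theorems 2 and 3 bound every deterministic splitting and recombining device that respects no-signalling.

\section{Conclusion}
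Amplitudes and phases can be placed in uncorrelated registers with an error that vanishes for many copies, but the state can then be recovered no better than after a measurement. Quantum registers, mixed encodings and joint recombination do not help. A reversible machine cannot even reach a small error. Two points remain open. We have not determined the best power of $\varepsilon$ in (\ref{main}). Also, for $N>1$ the machines of Theorem 2(b) use the dependence on $\xi$ allowed in (\ref{def}). With one fixed pair of encodings the bound (\ref{main}) still holds, but the optimum may be smaller.

\section{Appendix}
\noindent{\bf A. Proof of Lemma 1.}
By Cauchy's estimates, the $n$th Taylor coefficient of $D$ has norm at most $15\cdot2^{-n}$. So we may assume $0<\delta\le1$. Choose an integer $m\ge3$ with $1-2/m\ge b$, and put $r=\delta^{1/m}$. The Taylor polynomial $T$ of degree $m-1$ differs from $D$ by at most $15r^m$ on $|z|\le r$. Hence $\E\|T(ri/m)\|\le16\delta$ for the integers $0\le i<m$. By Lagrange interpolation, the coefficients of $z\mapsto T(rz)$ are fixed linear combinations of these $m$ values. Thus $r^l\,\E\|D^{(l)}(0)\|\le C_m\delta$, which gives the claim for $l\le2$. \hfill$\square$

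\medskip\noindent{\bf B. Proof of Lemma 2.}
We use $|\nu(Z)-\nu(Z')|\le\|Z-Z'\|$ and $\nu(T^\dagger ZT)\le\|T\|_\infty^2\,\nu(Z)$. Each block of $J$ has norm at most $1$ and $\tr J^\pt=2$, so $\nu(J^\pt)\le1$. We may therefore assume $\eta\le1$. For $c\in[0,1]$ put
\[
\mathsf M_1(c)=\begin{pmatrix}\rho&H_A\\H_A&(J_{11})_A-c\rho\end{pmatrix},\qquad
\mathsf M_2(c)=\begin{pmatrix}\sigma&K_B\\K_B&(J_{11})_B-(1-c)\sigma\end{pmatrix}.
\]
Both have norm at most $5$. Define $S_\pm\ket0=\ket{00}$ and $S_\pm\ket1=\ket{10}\mp i\ket{01}$, and let
\[
J_\pm=S_\pm^\dagger\big(\mathsf M_1(c)\otimes\mathsf M_2(c)\big)S_\pm .
\]
The blocks of $J_\pm$ do not depend on $c$. The $00$, $10$ and $11$ blocks are
\[
\rho\otimes\sigma,\qquad H_A\otimes\sigma\pm i\rho\otimes K_B,\qquad (J_{11})_A\otimes\sigma+\rho\otimes(J_{11})_B-\rho\otimes\sigma .
\]
By (\ref{eta}),
\begin{equation}\label{close}
\|J-J_+\|\le2\eta,\qquad \|J^\pt-J_-\|\le2\eta .
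\end{equation}
We shall find one $c$ for which both factors are nearly positive.

Let $\alpha(c)=\nu(\mathsf M_1(c))$ and $\beta(c)=\nu(\mathsf M_2(c))$. Partial traces of $\mathcal BK$ and $\mathcal AH$ give $\|K_A\|,\|H_B\|\le\eta$. Thus $\mathsf M_1(0)$ is within $2\eta$ of $\tr_BJ\ge0$. Likewise, $\mathsf M_2(1)$ is within $2\eta$ of $\tr_AJ$ conjugated by $\mathrm{diag}(1,-i)$. So $\alpha(0)\le2\eta$ and $\beta(1)\le2\eta$.

Put $\delta=\sqrt{6\eta}$. We claim that $\min(\alpha(c),\beta(c))\le\delta+2\eta$ for every $c$. Suppose this fails at $c$. Let $Q_1,Q_2$ be the negative spectral projections of $\mathsf M_1(c),\mathsf M_2(c)$. Set $a_u=(\bra u\otimes I)Q_1$ and $b_u=(\bra u\otimes I)Q_2$, and define
\[
w_1=\tr a_1^\dagger\rho a_1,\qquad w_2=\tr b_1^\dagger\sigma b_1 .
\]
Then $-\alpha(c)=\tr Q_1\mathsf M_1(0)-cw_1\ge-2\eta-w_1$, so $w_1>\delta$. Similarly $w_2>\delta$. Put
\[
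s=w_1^{-1}\tr a_1^\dagger(H_Aa_1+\rho a_0),\qquad \tilde a_0=a_0-sa_1,\qquad
\tilde Q=\begin{pmatrix}\tilde a_0\\a_1\end{pmatrix}.
\]
Completing the square gives
\begin{equation}\label{shift}
\tr a_1^\dagger(H_Aa_1+\rho\tilde a_0)=0,\qquad
\tr\tilde Q^\dagger\mathsf M_1(c)\tilde Q=-\alpha(c)-|s|^2w_1 .
\end{equation}
We test $J_+$ with
\[
T=\begin{pmatrix}\tilde a_0\otimes b_1-i\,a_1\otimes b_0\\a_1\otimes b_1\end{pmatrix},\qquad
\|T\|_\infty^2\le(2+|s|)^2\le3(2+|s|^2).
\]
Expanding, and using that $\tr a_1^\dagger H_Aa_1$ and $\tr b_1^\dagger K_Bb_1$ are real, we get
\begin{align*}
\tr T^\dagger J_+T={}&w_2\tr\tilde Q^\dagger\mathsf M_1(c)\tilde Q+w_1\tr Q_2\mathsf M_2(c)\\
&+2\,\mathrm{Im}\Big[\,\overline{\tr a_1^\dagger(H_Aa_1+\rho\tilde a_0)}\;\tr b_1^\dagger(K_Bb_1+\sigma b_0)\Big].
\end{align*}
By (\ref{shift}) the last term vanishes, and
\[
\tr T^\dagger J_+T=-w_2\alpha(c)-w_1\beta(c)-|s|^2w_1w_2<-\delta^2(2+|s|^2).
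\]
Hence $\nu(J_+)>\delta^2/3=2\eta$. This contradicts (\ref{close}) and $J\ge0$, and the claim follows.

The closed sets $\{\alpha\le\delta+2\eta\}$ and $\{\beta\le\delta+2\eta\}$ are nonempty and cover $[0,1]$, so they meet. At a common point,
\[
\nu(\mathsf M_1\otimes\mathsf M_2)\le5(\alpha+\beta)\le10(\delta+2\eta).
\]
Since $\|S_-\|_\infty^2=2$, (\ref{close}) gives $\nu(J^\pt)\le2\eta+20(\delta+2\eta)\le100\sqrt\eta$. \hfill$\square$

\medskip\noindent{\bf C. Proof of Theorem 2(b).}
For $N=1$, measure in the basis $\ket j$, store the outcome in $A$, and leave $B$ fixed. This is a $0$-splitter. Preparing $\ket j^{\otimes M}$ gives $F=\E\sum_jp_j^{M+1}=d_1/d_{M+1}$.

For $N>1$, use the covariant measurement whose outcome $\gamma$ has Haar density $d_N|\langle\gamma|\psi\rangle|^{2N}$. Preparing $\gamma^{\otimes M}$ gives $F=d_N/d_{N+M}$. Our splitter rounds the amplitudes and the phases of $\gamma$ separately to finite grids, and stores them in orthonormal bases of $A$ and $B$. Refining the grids approaches this fidelity. Separate rounding preserves product distributions and contracts the $L^1$ distance. It therefore suffices to prove (\ref{def}), with $\varepsilon_N\to0$, for the unrounded outcome distribution. This is an elementary case of local asymptotic normality (compare [19]), which we check directly.

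Use the coordinates $w_j=\log(\gamma_j/\gamma_d)$ for $j<d$. The vector $\mathrm{Re}\,w$ determines and is determined by the amplitudes, and $\mathrm{Im}\,w$ gives the phases modulo $2\pi$. The Haar density in these coordinates is $(d-1)!\,\pi^{1-d}\prod_{j=1}^d|\gamma_j|^2$.

Fix $\xi$ with all $\pi_j:=|\xi_j|^2$ positive, and let $\Sigma_{jl}=\pi_j\delta_{jl}-\pi_j\pi_l$ for $j,l<d$. This matrix is real and positive definite, with determinant $\prod_{j=1}^d\pi_j$. Take any sequence of inputs $\psi_N\to\xi$, and write
\[
w(\gamma)=w(\psi_N)+(x+iy)/\sqrt N,\qquad y\in(-\pi\sqrt N,\pi\sqrt N\,]^{d-1}.
\]
A second-order expansion gives $|\langle\gamma|\psi_N\rangle|^{2N}\to\exp(-x^T\Sigma x-y^T\Sigma y)$. Since $d_NN^{1-d}\to1/(d-1)!$, the density of $(x,y)$ converges pointwise to the probability density
\[
\pi^{1-d}\det\Sigma\;e^{-x^T\Sigma x}\,e^{-y^T\Sigma y}.
\]
By Scheff\'e's lemma it converges in $L^1$. The sequence was arbitrary, so the convergence is uniform over the shrinking balls $U(\xi)$.

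Let $\rho_\xi(p)$ be the law of $\mathrm{Re}\,w(\psi)+x/\sqrt N$, and let $\sigma_\xi(\phi)$ be the law of $\phi+y/\sqrt N$ modulo $2\pi$, where $x,y$ are these independent Gaussians. The inner average in (\ref{def}) tends to $0$ for almost every $\xi$ and is at most $2$. Dominated convergence gives $\varepsilon_N\to0$, independently of $M$ and of the grids. \hfill$\square$

\section{References}
\noindent
[1] W.~K.~Wootters and W.~H.~Zurek, Nature \textbf{299} (1982) 802.\\{}
[2] A.~K.~Pati and S.~L.~Braunstein, Nature \textbf{404} (2000) 164.\\{}
[3] A.~K.~Pati and B.~C.~Sanders, No partial erasure of quantum information, quant-ph/0503138.\\{}
[4] D.~L.~Zhou, B.~Zeng and L.~You, Quantum information cannot be split into complementary parts, quant-ph/0503168.\\{}
[5] I.~Chakrabarty, S.~Adhikari, Prashant and B.~S.~Choudhury, Inseparability of quantum parameters, arXiv preprint (February 2006).\\{}
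[6] S.~L.~Braunstein and A.~K.~Pati, Phys.\ Rev.\ Lett.\ \textbf{98} (2007) 080502.\\{}
[7] K.~Modi, A.~K.~Pati, A.~Sen(De) and U.~Sen, Masking quantum information is impossible, arXiv:1608.01695.\\{}
[8] M.-S.~Li and K.~Modi, Probabilistic and approximate masking of quantum information, arXiv:1912.02419.\\{}
[9] G.~M.~D'Ariano, R.~Demkowicz-Dobrza\'nski, P.~Perinotti and M.~F.~Sacchi, Quantum state decorrelation, arXiv:0712.0896.\\{}
[10] Y.~Sekino and S.~Ishizaka, Quantum-information division and an optimal uncorrelated channel, arXiv:1307.6926.\\{}
[11] A.~Ambainis, M.~Mosca, A.~Tapp and R.~de~Wolf, Private quantum channels, Proc.\ 41st FOCS (2000) 547.\\{}
[12] S.~Massar and S.~Popescu, Phys.\ Rev.\ Lett.\ \textbf{74} (1995) 1259.\\{}
[13] Y.~Yang, G.~Chiribella and G.~Adesso, Certifying quantumness: Benchmarks for the optimal processing of generalized coherent and squeezed states, arXiv:1407.4133.\\{}
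[14] K.~Hammerer, M.~M.~Wolf, E.~S.~Polzik and J.~I.~Cirac, Quantum benchmark for storage and transmission of coherent states, quant-ph/0409109.\\{}
[15] R.~Namiki, Simple proof of the quantum benchmark fidelity for continuous-variable quantum devices, arXiv:1104.1017.\\{}
[16] J.~Watrous, \emph{The Theory of Quantum Information}, Cambridge University Press (2018).\\{}
[17] D.~Chru\'sci\'nski, J.~Jurkowski and A.~Kossakowski, Quantum states with strong positive partial transpose, arXiv:0710.1934.\\{}
[18] C.~Simon, V.~Bu\v zek and N.~Gisin, Phys.\ Rev.\ Lett.\ \textbf{87} (2001) 170405.\\{}
[19] J.~Kahn and M.~Gu\c t\u a, Commun.\ Math.\ Phys.\ \textbf{289} (2009) 597.
\end{document}
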